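# A short proof of the 1/e bounds for sphere packings and spherical codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zargar improved the Kabatiansky–Levenshtein bounds for packings and codes by a factor $1/e$, and showed that this factor is optimal for the construction used. We prove both theorems, including optimality, by one short argument. Stieltjes' extremal property of Jacobi zeros and one Sturm comparison replace the fine asymptotics of Jacobi polynomials. We also give an independent linear-algebra proof of the two inequalities, with an exponential saving.

## 1. Introduction

Let $\delta_n$ be the maximal sphere packing density in $\mathbb R^n$. Let $M(n,\theta)$ be the largest size of a code in $S^{n-1}$ with angular distances at least $\theta$, and let $M_{\rm Lev}(n,\theta)$ be Levenshtein's bound for it. Let $\mu_n(\theta,\varphi)$ be the normalized measure of a cap in $S^{n-1}$ with base radius $\sin(\theta/2)/\sin(\varphi/2)$.

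Theorems A and B of Zargar [Z] state that
$$\delta_n\le \frac{1+o(1)}e\,\sin^n(\varphi/2)\,M_{\rm Lev}(n,\varphi)\qquad(\pi/3\le\varphi\le\pi/2),\tag{A}$$
$$M(n,\theta)\le\frac{1+o(1)}e\,\frac{M_{\rm Lev}(n-1,\varphi)}{\mu_n(\theta,\varphi)}\qquad(0<\theta<\varphi\le\pi/2),\tag{B}$$
and that $1/e$ is the best constant obtainable from the construction in §1.2.

The bounds without the factor $1/e$ come from [KL, L1, BM, CZ]. Sardari and Zargar [SZ] obtained the factor $0.4325$ at the best angle $\theta^*\approx62.997^\circ$. In 2026, OpenAI [O] proved $\delta_n\le(e/2\pi)^{n/2+o(n)}$ and improved the exponent for spherical codes. Salmon [Sa] then found the exact exponent of the Delsarte program. These later results imply the inequalities (A) and (B), but not the optimality statements.

Throughout, the angles are fixed, and implied constants may depend on all fixed parameters.

### 1.1. Levenshtein's polynomial

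Put $\alpha=(N-3)/2$. For $\epsilon\in\{0,1\}$, let $t_d^\epsilon$ be the largest zero of the Jacobi polynomial $P_d^{(\alpha+1,\alpha+\epsilon)}$. Then $t_1^0<t_1^1=0<t_2^0<t_2^1<\cdots$. Let $s=t_d^\epsilon$ be the first of these numbers that is at least $\cos\varphi$, let $p$ be the corresponding polynomial, and put
$$g(t)=(1+t)^{1+\epsilon}\,\frac{p(t)^2}{t-s}.$$
Thus $g\le0$ on $[-1,s]$ and $g\ge0$ on $[s,1]$.

Apart from textbook material, we use only two classical facts [KL, L1, L2], both also used in [Z].

**(L1)** The mean $g_0$ of $g$ for the weight $(1-t^2)^\alpha$ is positive, the kernel $g(\langle x,y\rangle)-g_0$ is positive semidefinite on $S^{N-1}$, and
$$\frac{g(1)}{g_0}=M_{\rm Lev}(N,\varphi)=\binom{d+N-1}{N-1}+\binom{d+N-2+\epsilon}{N-1}.$$

**(L2)** If $N\to\infty$ and $d/N\to\rho$, then $t_d^\epsilon\to2\sqrt{\rho(1+\rho)}/(1+2\rho)$. So for the choice above, $s\to\cos\varphi$ and $d/N\to\rho:=(1-\sin\varphi)/(2\sin\varphi)$.

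In particular, $M_{\rm Lev}(N,\varphi)=e^{(E(\rho)+o(1))N}$, where $E(x)=(1+x)\log(1+x)-x\log x$.

### 1.2. The construction of Cohn–Zhao and Sardari–Zargar

We consider subsets of a space $\mathbb X$ with Euclidean distances at least $T_0$.

- **Case A:** $N=n$, $\mathbb X=\mathbb R^N$ and $T_0=1$.
- **Case B:** $N=n-1$, $\mathbb X=S^N$ with volume $1$, and $T_0=2\sin(\theta/2)$.

Put
$$r=\frac{T_0}{\sqrt{2-2\cos\varphi}},\qquad r_N=\frac{T_0}{\sqrt{2-2s}}\ge r .$$
For $x,z\in\mathbb X$, write $x=z+ax'$ in Case A, and $x=uz+ax'$ with $x'\perp z$ in Case B. Here $|x'|=1$ and $a\ge0$. In Case A set $u=1$. For a second point $y$, call the same quantities $y',b,v$.

Define the shell $\Omega_R(x)=\{z:R_0\le a\le R,\ u\ge0\}$, with volume $V(R)$, and the kernel
$$H_R(x,y)=\int_{\Omega_R(x)\cap\Omega_R(y)}g(\langle x',y'\rangle)\,dz .$$

In Case A the inner radius is $R_0=0$. In Case B we require $R\le1$, write $r=\sin\beta$ with $0<\beta<\pi/2$, and put $\gamma=2\arctan(\tan\beta\cos\varphi)-\beta$. We allow any fixed $R_0$ with $\max(0,\sin\gamma)\le R_0<r$. The strip of [SZ, Z] has $R_0=\sin|\gamma|$, which is in this range for $\varphi<\pi/2$. At $\varphi=\pi/2$ that strip degenerates, and one may take $R_0=0$.

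Call $R>R_0$ *admissible* if $H_R(x,y)\le0$ whenever $|x-y|\ge T_0$. Suppose $R$ is admissible and $C\subset\mathbb X$ is finite with distances at least $T_0$. Let $m=\sum_{x\in C}1_{\Omega_R(x)}$. By (L1) and Cauchy–Schwarz,
$$|C|\,g(1)V(R)\ge\sum_{x,y\in C}H_R(x,y)\ge g_0\int m^2\ge g_0\frac{|C|^2V(R)^2}{\operatorname{vol}(\operatorname{supp}m)}.$$
In Case A, apply this to the centers of a packing that lie in a large ball. The two cases give
$$\delta_n\le(2R)^{-n}M_{\rm Lev}(n,\varphi),\qquad M(n,\theta)\le M_{\rm Lev}(n-1,\varphi)/V(R).\tag{1}$$

### 1.3. The theorem

Let $B_n$ be the right side of (A) or (B), without the factor $(1+o(1))/e$.

**Theorem 1.** *In both cases, the infimum of the bound (1) over all admissible $R$ equals*
$$\frac{1+O(n^{-1/2})}{e}\Big(\frac r{r_N}\Big)^NB_n .$$
*The factor $(r/r_N)^N$ is at most $1$ and has limit superior $1$. Hence (A) and (B) hold, and for each fixed choice of angles, $1/e$ is the smallest constant that the construction yields.*

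**What is new.** The main new step is the proof of Lemma 2. The corresponding step in [Z, §4] uses Krasikov's WKB approximation, a differentiation of its remainder, sharp bounds on extreme zeros, a sup-norm theorem, and a numerical check that the main term does not vanish. We need none of these.

The rest is one integral, evaluated as in Zargar's second proof of (B), but for packings and codes at once. The argument covers all degrees, both values of $\epsilon$ and all radii, and it gives an error term. The proofs in [Z] assume $s=\cos\varphi$. Under that assumption, §§2–3 are the whole proof; §4 removes it.

Section 5 is independent of §§2–4. It gives an elementary version of the other known route to the inequalities, the exponential improvement of [O].

## 2. The weighted polynomial is linear near $s$

Let $G(t)$ be the positive multiple of $(1-t^2)^\alpha g(t)$ with $G'(s)=1$. Extend it by zero outside $[-1,1]$.

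**Lemma 2.** *For large $N$, we have $|G|\le e^2$ everywhere, and*
$$G(s+h)=h+O(h^2+N^{4/3}|h|^3)\qquad(|h|\le N^{-2/3}).$$

*Proof.* Put $W=(1-t)^{\alpha+2}(1+t)^{\alpha+1+\epsilon}$. Let $f$ be the multiple of $\sqrt W\,p$ with $f'(s)=1$, so that
$$G(t)=\Big(\frac{1-s}{1-t}\Big)^2\frac{f(t)^2}{t-s}.\tag{2}$$

Stieltjes observed [Sz, §6.7] that the zeros of $p$ maximize
$$\prod_iW(z_i)\prod_{i<j}(z_i-z_j)^2\quad\text{on }[-1,1]^d.$$
Indeed, at a maximum the polynomial $q=\prod(t-z_i)$ satisfies $(Wq')'=0$ at each $z_i$. So $(1-t^2)(Wq')'/W$, a polynomial of degree at most $d$, is a multiple of $q$. This is Jacobi's equation, so $q$ is a multiple of $p$.

Move the zero $s$ to $t$ and keep the others fixed. The product cannot increase, which says that
$$|f(t)|\le|t-s|\qquad(-1\le t\le1).\tag{3}$$

Jacobi's equation can also be written as $f''+Qf=0$, where
$$Q=\frac{d(d+2\alpha+2+\epsilon)}{1-t^2}-\frac{(\sqrt W)''}{\sqrt W}.$$
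Since $d=O(N)$, we have $Q'=O(N^2)$ near $s$. The expansion $f(s+h)=h-Q(s)h^3/6+\cdots$ and (3) give $Q(s)\ge0$.

On the other hand, $f$ has no zero in $(s,1)$. By Sturm comparison with $\sin(\pi N^{2/3}(t-s))$, we have $Q<\pi^2N^{4/3}$ somewhere in $[s,s+N^{-2/3}]$. Hence $Q(s+h)=O(N^{4/3})$ for $|h|\le N^{-2/3}$. Integrating $f''=-Qf$ and using (3), we get in this range
$$f'(s+h)=1+O(N^{4/3}h^2),\qquad f(s+h)=h+O(N^{4/3}|h|^3).\tag{4}$$
With (2), this gives the expansion of $G$.

For $t\le s$, (2) and (3) give $|G|\le2$. On $[s,1)$, the function $G(t)/(t-s)$ is a product of positive powers of positive linear functions, so it is log-concave. At $s$ it has value $1$ and logarithmic derivative $2/(1-s)$, because $f''(s)=0$. It is therefore at most $e^2$. ∎

## 3. Proof of Theorem 1

The following lemma is trivial when $s=\cos\varphi$, and is proved in §4.

**Lemma 3.** *We have $s-\cos\varphi=O(1/N)$ and $\liminf_N N(s-\cos\varphi)=0$.*

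It gives $r_N=r+O(1/N)$ and $\limsup(r/r_N)^N=1$. Write
$$R=r_Ne^{\xi/N},\qquad T=|x-y|=T_0e^{\tau/N},\qquad L=\log^2N .$$
We show that the threshold for admissibility is $\xi=1+O(N^{-1/2})$.

**Step 1: one formula for both cases.** Put $t=\langle x',y'\rangle$. Expanding $|x-y|^2$ gives
$$2ab(1-t)=T^2-(a-b)^2-(u-v)^2.\tag{5}$$
Suppose $T>0$, and also $T<2$ in Case B. Then $H_R(x,y)$ is a positive multiple of
$$I=\iint_{[R_0,R]^2}G(t)\,(ab)^{N-2}\,\frac{da\,db}{uv}.\tag{6}$$

To see this, let $\varrho$ be the distance from $z$ to the line $xy$ in Case A, or to the linear span of $x,y$ in Case B. The area of the triangle $xyz$, or the volume of the parallelepiped on $x,y,z$, shows that $\varrho$ is proportional to $ab\sqrt{1-t^2}$.

In Case A, the volume element in cylindrical coordinates is proportional to $\varrho^{N-2}d\varrho\,d\zeta$, and $T\varrho\,d\varrho\,d\zeta=ab\,da\,db$. In Case B, the projection of $S^N$ onto the span has density proportional to $\varrho^{N-3}du\,dv$. Both measures are proportional to $\varrho^{N-3}ab\,da\,db/(uv)$ on $\{|t|\le1\}$. This proves (6).

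**Step 2: the sign of $I$ when $|\xi|,|\tau|\le L$.** Substitute $a=Re^{-X/N}$ and $b=Re^{-Y/N}$. For $0\le X,Y\le L$, equation (5) gives
$$1-t=(1-s)e^{(X+Y+2\tau-2\xi)/N}+O(L^2/N^2).$$
So by Lemma 2,
$$G(t)=\frac{1-s}N\,(2\xi-2\tau-X-Y)+O(N^{-3/2}).\tag{7}$$

The measure in (6) is proportional to $\omega(X)\omega(Y)\,dX\,dY$, where $\omega(X)=e^{-(1-1/N)X}u(R)/u(a)$. Here $u(a)$ is $1$ or $\sqrt{1-a^2}$, according to the case. We have $\omega(X)=e^{-X}(1+O(L/N))$ on $[0,L]$, and $\omega(X)\le e^{-X/2}$ throughout its domain.

Since $G$ is bounded, the region $\max(X,Y)>L$ contributes $O(e^{-L/2})$. The density $e^{-X}$ has mean $1$, so $I$ has the sign of
$$\xi-\tau-1+O(N^{-1/2}).\tag{8}$$
Put $\eta=KN^{-1/2}$, with $K$ larger than the implied constant in (8).

**Step 3: $\xi=1-\eta$ is admissible.** Let $D(a,b)=a^2+b^2-2ab\cos\varphi+(u-v)^2$. We first check that
$$D\le D(r,r)=T_0^2\quad\text{on }[R_0,r]^2.$$
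In Case A, $D$ is convex, and its values at the corners are $0$, $r^2\le1$ and $1$.

In Case B, write $a=\sin\beta_1$ and $b=\sin\beta_2$, where by symmetry $\max(0,\gamma)\le\beta_2\le\beta_1\le\beta$. Then
$$1-D/2=\cos\beta_1\cos\beta_2+\sin\beta_1\sin\beta_2\cos\varphi$$
is nonincreasing in $\beta_1$. At $\beta_1=\beta$ it is a positive multiple of $\cos(\beta_2-\frac{\beta+\gamma}2)$, whose minimum on $[\gamma,\beta]$ is attained at $\beta_2=\beta$.

Now $D$ is Lipschitz and $R=r+O(1/N)$. So $D\le T_0^2e^{2K'/N}$ on $[R_0,R]^2$ for some constant $K'$. If $\tau\ge K'$, then $2ab(\cos\varphi-t)=T^2-D\ge0$, and the integrand of $H_R$ is nonpositive. If $0\le\tau\le K'$, then (8) is negative.

**Step 4: no $\xi\ge1+\eta$ is admissible.** Take $T=T_0$. If $\xi\le L$, then (8) is positive.

Suppose $\xi>L$. Where $G(t)<0$ we have $t<s$, so (5) gives $ab<r_N^2$ and $|a-b|<T_0$. This region has bounded measure for $da\,db/(uv)$. Hence the negative part of (6) is $O(r_N^{2N-4})$.

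On the square $a,b\in[r_Ne^{(L-1)/N},r_Ne^{L/N}]$, formula (7) with $\xi=L$ gives $G\ge1/N$. This square contributes at least a positive constant times $N^{-3}e^Lr_N^{2N-4}$. So $I>0$ for large $N$.

**Step 5: the bound.** The bound (1) decreases with $R$. By Steps 3 and 4, the supremum of the admissible radii is $R=r_Ne^{\xi/N}$ with $\xi=1+O(N^{-1/2})$.

The volume $V(R)$ is proportional to $\int_{R_0}^Ra^{N-1}\,da/u$. It therefore equals $(1+O(1/N))(R/r)^N$ times the volume of the full ball or cap of radius $r$. So the infimum of (1) is $(1+O(1/N))\,e^{-\xi}(r/r_N)^NB_n$. ∎

**Remark.** The average factor $0.2304\ldots$ in [Z] compares (B) at $\varphi=\theta^*$ with the older bound $M_{\rm Lev}(n+1,\theta^*)/\mu_n$. The ratios telescope, so their geometric mean tends to $e^{-1-2E(\rho)}=0.2304\ldots$.

## 4. Rounding the angle: proof of Lemma 3

If $\varphi=\pi/2$, then $s=0$. So assume $c=\cos\varphi>0$. Write $\sigma(d,N)=t_d^1$, and let $d_N$ be the degree chosen in §1.1. Then
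$$\sigma(d_N-1,N)<c\le s\le\sigma(d_N,N).$$

Let $m=(N-1)/2$ and $p=P_d^{(m,m)}$, with $d/N\to\rho$. The proof of (4) applies at $\sigma=\sigma(d,N)$, and gives
$$\frac{p'}{p}(\sigma+h)=\frac1h+\frac{Nc}{2(1-c^2)}+o(N)\qquad(0<|h|=O(1/N)).$$
The polynomials $P_{d-1}^{(m,m)}$ and $P_{d-1}^{(m+1,m+1)}$ are multiples of $(1-t^2)p'+d\cdot tp$ and of $p'$, respectively [Sz, §4.7]. Their zeros interlace those of $p$. Solving for their largest zeros gives, with $\kappa=2(1-c^2)/(c(1+2\rho))$,
$$\sigma(d-1,N)=\sigma-\frac{\kappa+o(1)}N,\qquad \sigma(d-1,N+2)=\sigma-\frac{(1+2\rho)\kappa+o(1)}N.\tag{9}$$
Thus $x_N:=N(\sigma(d_N,N)-c)/\kappa$ lies in $[0,1+o(1)]$. This proves the first claim.

For the second claim, it suffices to show that every tail of $\nu_N:=d_N-x_N$ is dense modulo $1$. We use only even $N$. By the first relation in (9),
$$d-N(\sigma(d,N)-c)/\kappa=\nu_N+o(1)\quad\text{whenever }\sigma(d,N)=c+O(1/N).$$
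The second relation then gives $\nu_{N+2}-\nu_N\to2\rho$.

Also, $\nu_N-\rho N$ is unbounded. Otherwise, for $d=d_N$,
$$(1-t^2)^2Q=(d+m)(d+m+1)(1-t^2)-m^2+1=\frac{N^2(c^2-t^2)}{4(1-c^2)}+O(N).$$
Then $Q<0$ on $[\sigma+K/N,1)$ for some constant $K$. By (4), $f$ and $f'$ are positive at the left endpoint. So $f$ increases on this whole interval, contradicting $f(1)=0$.

If $\rho$ is irrational, $\nu_N$ follows arbitrarily long orbit segments of an irrational rotation, with error $o(1)$. If $\rho$ is rational, restrict to the progression of even $N$ with $\rho N\in\mathbb Z$. There $\nu_N-\rho N$ is unbounded, has increments tending to $0$, and is congruent to $\nu_N$ modulo $1$. Density follows in both cases. ∎

## 5. The inequalities alone, by linear algebra

The next result is due to [O, Chapter 2], as are the idea of attaching a subspace to each code point and the limiting eigenvalue $\Lambda$ below. We realize the subspaces by mixed partial derivatives, so that Euler's identity and Bessel's inequality replace the representation theory. The letters $a,b,u,v,m$ have new meanings here.

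**Proposition 4.** *If $0<\varphi<\pi/2$, then $\limsup\frac1n\log M(n,\varphi)<E(\rho)$.*

*Proof.* Give $\mathbb R[z_1,\dots,z_n]$ the $O(n)$-invariant Fischer inner product, in which multiplication by $z_i$ is adjoint to $\partial_i$. Let $\mathcal H_j$ be the space of homogeneous harmonic polynomials of degree $j$.

Let $C$ be a code with inner products at most $c=\cos\varphi$, and fix $k\le n-2$. For each $x\in C$, choose an orthonormal basis of $x^\perp$. For each $k$-element subset $S$ of that basis, define
$$\ell_{x,S}(p)=\Big(\prod_{e\in S}\partial_e\Big)p\,(x).$$
Let $A_j$ be the Gram matrix of these $m=|C|\binom{n-1}k$ functionals on $\mathcal H_j$, where $j>k$.

By invariance under rotations, and under sign changes and permutations of each basis, the diagonal blocks of $A_j$ are all the same multiple of the identity. The multiple is positive: test on $z_1\cdots z_k\operatorname{Re}(z_n+iz_{n-1})^{j-k}$ at $x=e_n$.

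Let $\Gamma$ be the $m\times m$ matrix with entries $\langle x,y\rangle$. The entrywise product $\Gamma\circ A_j$ is the Gram matrix of the functionals
$$\Phi_{x,S}(p_1,\dots,p_n)=\sum_ix_i\,\ell_{x,S}(p_i)\quad\text{on }\mathcal H_j^{\oplus n}.$$
For $p\in\mathcal H_{j+1}$ and $q\in\mathcal H_{j-1}$, this space contains $\nabla p$ and
$$Uq=\Big(z_iq-\frac{|z|^2\partial_iq}{n+2j-4}\Big)_{i=1}^n.$$
The components of $Uq$ are the orthogonal projections of $z_iq$ onto $\mathcal H_j$. Adjointness and Euler's identity give
$$\|\nabla p\|^2=(j+1)\|p\|^2,\qquad\|Uq\|^2\le(n+j-1)\|q\|^2,\qquad\langle\nabla p,Uq\rangle=\langle\Delta p,q\rangle=0.$$

By the product rule, multiplying a polynomial by $\langle x,z\rangle$ or by $|z|^2$ does not change its value under $\ell_{x,S}$. So Euler's identity also gives
$$\Phi_{x,S}(\nabla p)=(j+1-k)\,\ell_{x,S}(p),\qquad\Phi_{x,S}(Uq)=\frac{n+j+k-3}{n+2j-4}\,\ell_{x,S}(q).$$
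Restrict any linear combination of the $\Phi_{x,S}$ to the orthogonal images of $\nabla$ and $U$. Bessel's inequality yields
$$\Gamma\circ A_j\succeq\frac{(j+1-k)^2}{j+1}A_{j+1}+\frac{(n+j+k-3)^2}{(n+2j-4)^2(n+j-1)}A_{j-1}.\tag{10}$$

Fix $0<b<\min(a,1)$, and put $k=\lfloor bn\rfloor$, $j_0=\lfloor an\rfloor$ and $J=\lfloor\sqrt n\rfloor$. Let $u$ and $v$ be the minima of the two coefficients in (10) over $j_0<j<j_0+J$. Set
$$A=\sum_{i=1}^{J-1}(u/v)^{i/2}\sin(\pi i/J)\,A_{j_0+i}.$$
Summing (10) gives $\Gamma\circ A\succeq\lambda A$, where
$$\lambda=2\sqrt{uv}\cos(\pi/J)\longrightarrow\Lambda(a,b)=\frac{2(a-b)(1+a+b)}{(1+2a)\sqrt{a(1+a)}}.$$
Take the trace inner product with $A\succeq0$. Since the entries of $\Gamma$ are at most $c$ outside the diagonal blocks,
$$(\lambda-c)\operatorname{tr}A^2\le\sum_{i,i'}(\Gamma_{ii'}-c)A_{ii'}^2\le(1-c)\frac{(\operatorname{tr}A)^2}m\le(1-c)\frac{\operatorname{rank}A}m\operatorname{tr}A^2 .$$
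The rank of $A$ is at most $\binom{n+j_0+J}n$, the dimension of the polynomials of degree at most $j_0+J$. So whenever $\Lambda(a,b)>c$,
$$\limsup\tfrac1n\log M(n,\varphi)\le E(a)-b\log(1/b).$$

Finally, $\Lambda(\rho,0)=c$ and $\partial_a\Lambda(\rho,0)>0$. We may therefore take $a=\rho+Kb$, with $K$ a large constant and $b$ small. The right side becomes $E(\rho)+O(b)-b\log(1/b)<E(\rho)$. ∎

To deduce (A) and (B), use the classical inequalities
$$\delta_n\le\sin^n(\psi/2)\,M(n+1,\psi),\qquad M(n,\theta)\le M(n+1,\psi)/\mu_n(\theta,\psi)\quad(\theta<\psi).$$
Both follow by placing a ball or cap at random and lifting the points inside it to a hemisphere in $\mathbb R^{n+1}$. (A cap of base radius $r$ lies in a ball of radius $r$.)

For $\varphi<\pi/2$, take $\psi=\varphi$. For $\varphi=\pi/2$, take $\psi=\pi/2-h$ with $h>0$ small, and note that $\mu_n(\theta,\psi)=(\sin(\theta/2)/\sin(\psi/2))^{n+o(n)}$. This choice costs $O(h^2\log(1/h))$ in the exponent $E$, and gains $h/2+O(h^2)$ from $\log\sin(\psi/2)$. In every case, (A) and (B) hold with an exponentially small factor in place of $1/e$.
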